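\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eee}{{\rm e}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian polytopes, segments and rays]{Expected volumes of Gaussian polytopes, segments, and random rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Efron and of Kabluchko and Zaporozhets for the expected volumes of $\conv[X_1,\ldots,X_n]$ and $\conv[\pm X_1,\ldots,\pm X_n]$, where the $X_i$ are independent standard Gaussian vectors in $\R^d$. It rests on a one-dimensional observation: the exponential measure of a Minkowski sum does not change on average when a segment is replaced by a ray that is present with a suitable probability. This turns a Poisson convex hull into a deterministic body, whose sections in the Gaussian case are balls. No faces, angles, random determinants or formulae of integral geometry are used.
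\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian polytopes}
Take independent standard Gaussian vectors $X_1,X_2,\ldots$ in $\R^d$, and form the \textit{Gaussian polytope} and its \textit{symmetric} version,
$$
\cP_{n,d}:=\conv[X_1,\ldots,X_n],
\qquad
\cP_{n,d}^{\pm}:=\conv[\pm X_1,\ldots,\pm X_n].
$$
Throughout, $\Phi$ is the standard normal distribution function, $\varphi=\Phi'$, and $\kappa_d=\pi^{d/2}/\Gamma(\frac d2+1)$ is the volume of the unit ball $\mathbb B_d$. Our aim is a simple proof of the following result \cite[Theorem~1.1]{KZ}.

\begin{theorem}\label{theo:main}
For $1\leq d<n$,
\begin{align}
\E\Vol_d(\cP_{n,d})
&=\frac{\kappa_d\,n!}{d!\,(n-d-1)!}\int_{-\infty}^{\infty}\Phi^{n-d-1}(t)\,\varphi^{d+1}(t)\dd t,
\label{eq:main}\\
\E\Vol_d(\cP_{n,d}^{\pm})
&=\frac{\kappa_d\,n!}{d!\,(n-d-1)!}\int_{0}^{\infty}(2\Phi(t)-1)^{n-d-1}(2\varphi(t))^{d+1}\dd t.
\label{eq:main_symm}
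\end{align}
For $n=d$,
\begin{equation}\label{eq:main_boundary}
\E\Vol_d(\cP_{d,d}^{\pm})=\kappa_d\,(2\varphi(0))^d=\frac{2^{d/2}}{\Gamma(\frac d2+1)}.
\end{equation}
\end{theorem}

In \cite{KZ} the range of \eqref{eq:main_symm} includes $n=d$, where the right-hand side has the form $0\cdot\infty$. Its limit as the real parameter $n$ decreases to $d$ is \eqref{eq:main_boundary}, a value which is computed separately in \cite{KZ}.

Efron \cite{efron} proved \eqref{eq:main} in the plane and stated it in general. Kabluchko and Zaporozhets \cite{KZ} obtained the whole theorem from Tsirelson's formula \cite{tsirelson}, the expansion of intrinsic volumes over faces, and the external angles of the regular simplex \cite{ruben,hadwiger} and crosspolytope \cite{betke_henk}. Formula \eqref{eq:main} also follows by integrating absorption probabilities \cite{KZ_absorption}. The classical method for such problems is to sum over the facets, which requires the joint law of the hyperplane through $d$ sample points and the volume of the simplex they span. It is carried out with the Blaschke--Petkantschin formula in \cite{KTT} for beta distributions, of which the Gaussian law is a limit.

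\subsection{Lift zonoids}
The \textit{lift zonoid} \cite{koshevoy_mosler} of an integrable random vector $Y$ in $\R^d$ is the bounded convex set
$$
Z(Y):=\bigl\{(\E g,\ \E[gY])\colon g\text{ is a random variable with }0\leq g\leq 1\bigr\}.
$$
It lies in the half-space $[0,\infty)\times\R^d$. We call the first coordinate of a point $(s,y)$ of this half-space its \textit{height}, and introduce the exponential measure and the vertical ray
$$
\nu({\rm d}s\dd y):=\eee^{-s}\dd s\dd y,
\qquad
R:=[0,\infty)\times\{0\}.
$$
Sums of sets are Minkowski sums. Theorem~\ref{theo:main} will be read off from the next statement.

\begin{theorem}\label{theo:poisson}
Let $Y,Y_1,Y_2,\ldots$ be i.i.d.\ random vectors in $\R^d$ with $\E|Y|^d<\infty$, and let $N$ be an independent Poisson variable with mean $\lambda>0$. Then
\begin{align}
d!\,\E\Vol_d(\conv[Y_1,\ldots,Y_N])&=\nu(\lambda Z(Y)),
\label{eq:poisson}\\
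d!\,\E\Vol_d(\conv[\pm Y_1,\ldots,\pm Y_N])&=\nu(R+\lambda Z(Y)+\lambda Z(-Y)).
\label{eq:poisson_symm}
\end{align}
\end{theorem}

The link between lift zonoids and volumes of random convex hulls goes back to Koshevoy and Mosler \cite{koshevoy_mosler}; see also Vitale \cite{vitale}. The closest earlier results are due to Aiger \cite[Proposition~4.2]{aiger} for $d=3$ and to Pafis and Tziotziou \cite[Proposition~3.2]{pafis_tziotziou} in general dimension. For uniform samples from a convex body they proved the fixed-$n$ form of \eqref{eq:poisson}, which is \eqref{eq:fixed_n} below. Their proofs expand the volume of the polytope into signed determinants over its facets, find a matching expansion over the facets of an empirical zonotope, and pass to the limit by the law of large numbers.

What we add is Lemma~\ref{lem:ray}, which replaces both facet expansions by Fubini's theorem and also covers symmetric hulls. Beyond elementary measure theory and convexity, the proof of Theorem~\ref{theo:main} then uses only the fact that a Poisson sample puts independent Poisson numbers of points into disjoint sets.

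\subsection{Organization of the paper}
Section~\ref{sec:rays} proves Theorem~\ref{theo:poisson}, and Section~\ref{sec:gauss} deduces Theorem~\ref{theo:main}. Section~\ref{sec:examples}, which is not needed for the proof, applies the method to three further examples.

\section{Segments and random rays}\label{sec:rays}

\subsection{Replacing one segment}
For $x\in\R^d$ and $a\in[0,\infty]$ put
$$
S_a(x):=\{(s,sx)\colon s\in\R,\ 0\leq s\leq a\},
\qquad
S_a^{\pm}(x):=S_a(x)+S_a(-x).
$$
Thus $S_a(x)$ is a segment for finite $a$ and a ray for $a=\infty$. The section of $S_\infty(x_1)+\ldots+S_\infty(x_m)$ at height $s$ is $s\conv[x_1,\ldots,x_m]$. Since $\int_0^\infty s^d\eee^{-s}\dd s=d!$, we have the standard identity
\begin{equation}\label{eq:cone}
\nu\bigl(S_\infty(x_1)+\ldots+S_\infty(x_m)\bigr)=d!\,\Vol_d(\conv[x_1,\ldots,x_m]).
\end{equation}
For $m=0$ the sum is $\{0\}$ and both sides vanish. In particular, any finite sum of such segments and rays is a convex polyhedron of finite $\nu$-measure.

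\begin{lemma}\label{lem:ray}
Let $K$ be such a sum, $x\in\R^d$ and $0\leq a<\infty$. Then
\begin{equation}\label{eq:ray}
\nu(K+S_a(x))=\eee^{-a}\,\nu(K)+(1-\eee^{-a})\,\nu(K+S_\infty(x)).
\end{equation}
If $K+R=K$, the same holds with $S^{\pm}$ in place of $S$.
\end{lemma}

\begin{proof}
We integrate along lines parallel to the segment, as in the usual computation of the volume of a convex body plus a segment. The shear $(s,y)\mapsto(s,y-sx)$ preserves $\nu$, so for \eqref{eq:ray} we may take $x=0$. A vertical line that misses $K$ misses all three sets. If it meets $K$ in an interval of heights with endpoints $b\leq c\leq\infty$, then adding $S_a(0)$ moves $c$ to $c+a$, and adding $S_\infty(0)$ moves $c$ to $\infty$. Now
$$
\eee^{-b}-\eee^{-c-a}=\eee^{-a}\,(\eee^{-b}-\eee^{-c})+(1-\eee^{-a})\,\eee^{-b},
$$
and integration over the lines gives \eqref{eq:ray}.

Suppose next that $K+R=K$. Write $v=(1,x)$ and $w=(1,-x)$, so that $v+w\in R$. For every $a\in[0,\infty]$, the sets $K+S_a(x)$ and $K+S_a(-x)$ have union $K+S_a^{\pm}(x)$, because
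$$
\alpha v+\beta w\in(\alpha-\beta)v+R \qquad\text{for }\alpha\geq\beta\geq0,
$$
and symmetrically for $\beta\geq\alpha$. Their intersection is $K$. Indeed, if $z-\alpha v$ and $z-\beta w$ lie in $K$ with $\alpha,\beta>0$, then so does their convex combination $z-\frac{\alpha\beta}{\alpha+\beta}(v+w)$, whence $z\in K+R=K$. Therefore
$$
\nu(K+S_a^{\pm}(x))-\nu(K)=\bigl[\nu(K+S_a(x))-\nu(K)\bigr]+\bigl[\nu(K+S_a(-x))-\nu(K)\bigr].
$$
By \eqref{eq:ray}, each bracket is $1-\eee^{-a}$ times its value at $a=\infty$. Hence so is the left-hand side, which is the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:poisson}}\label{subsec:proof_poisson}
\textsc{Step 1.}
Let $Y$ take finitely many distinct values $x_1,\ldots,x_m$, with probabilities $p_1,\ldots,p_m$, and put $a_i=\lambda p_i$. The numbers $\E[g\ind_{\{Y=x_i\}}]$ can be chosen freely in $[0,p_i]$, so
$$
\lambda Z(Y)=S_{a_1}(x_1)+\ldots+S_{a_m}(x_m).
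$$
Applying \eqref{eq:ray} to each summand in turn gives
$$
\nu(\lambda Z(Y))=\E\,\nu\Bigl(\sum_{i\in J}S_\infty(x_i)\Bigr),
$$
where the random set $J$ contains each index $i$ independently with probability $1-\eee^{-a_i}$. The multiplicities of $x_1,\ldots,x_m$ in the sample $Y_1,\ldots,Y_N$ are independent Poisson variables with means $a_1,\ldots,a_m$. So $\{x_i\colon i\in J\}$ has the law of $\{Y_1,\ldots,Y_N\}$, and \eqref{eq:cone} yields \eqref{eq:poisson}.

Likewise, $R+\lambda Z(Y)+\lambda Z(-Y)=R+\sum_i S_{a_i}^{\pm}(x_i)$. The summand $R$ allows us to use the second part of the lemma at every stage, so the measure of this set is
$$
\E\,\nu\Bigl(R+\sum_{i\in J}S^{\pm}_\infty(x_i)\Bigr).
$$
Since $R=S_\infty(0)$, and adding the point $0$ does not change the volume of a symmetric hull, \eqref{eq:cone} yields \eqref{eq:poisson_symm}.

\vspace*{2mm}
\noindent
\textsc{Step 2.}
For general $Y$, choose Borel maps $q_k\colon\R^d\to\R^d$ with finitely many values such that $q_k(x)\to x$ and $|q_k(x)|\leq|x|$ for all $x$. Apply Step~1 to $q_k(Y)$ and let $k\to\infty$. Recall that if convex sets converge in the Hausdorff distance, their indicators converge off the boundary of the limit, hence almost everywhere.

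On the left-hand sides, the hulls converge for every realization, and their volumes are bounded by the integrable variable $\kappa_d\sum_{i\leq N}|Y_i|^d$. On the right-hand sides, using the same $g$ for both vectors shows that $Z(\pm q_k(Y))$ is within Hausdorff distance $\E|q_k(Y)-Y|\to0$ of $Z(\pm Y)$. So the sets being measured converge too, and they all lie in the cylinder $[0,\infty)\times(2\lambda\,\E|Y|)\mathbb B_d$, which has finite $\nu$-measure. Dominated convergence on both sides completes the proof.
\qed

\section{Proof of Theorem~\ref{theo:main}}\label{sec:gauss}

\subsection{The Gaussian lift zonoid}
Let $X$ be standard Gaussian in $\R^d$ and put $Z=Z(X)$. The shape of $Z$ is well known (see \cite{koshevoy_mosler,borell} for background). It follows from the Neyman--Pearson argument, which we include.

\begin{lemma}\label{lem:balls}
For $t\in\R$, the section of $Z$ at height $1-\Phi(t)$ is $\varphi(t)\mathbb B_d$.
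\end{lemma}

\begin{proof}
For a unit vector $\theta$, put $\xi=\langle X,\theta\rangle$ and $g_\theta=\ind_{\{\xi>t\}}$. Then $\E g_\theta=1-\Phi(t)$ and $\E[g_\theta X]=\varphi(t)\theta$, so the section, being convex, contains the ball. Conversely, let $0\leq g\leq1$ and $\E g=1-\Phi(t)$. Taking expectations in $(g-g_\theta)(\xi-t)\leq0$ gives $\langle\E[gX],\theta\rangle\leq\varphi(t)$ for every $\theta$.
\end{proof}

\subsection{The Gaussian polytope}
By Lemma~\ref{lem:balls}, the section of $\lambda Z$ at height $s=\lambda(1-\Phi(t))$ has volume $\kappa_d(\lambda\varphi(t))^d$. Since $|{\rm d}s|=\lambda\varphi(t)\dd t$,
$$
\nu(\lambda Z)=\kappa_d\int_{-\infty}^{\infty}\eee^{-\lambda(1-\Phi(t))}(\lambda\varphi(t))^{d+1}\dd t.
$$
Insert this into \eqref{eq:poisson}, condition on $N$, and multiply by $\eee^{\lambda}/d!$:
$$
\sum_{n=0}^{\infty}\frac{\lambda^n}{n!}\,\E\Vol_d(\cP_{n,d})
=\frac{\kappa_d\lambda^{d+1}}{d!}\int_{-\infty}^{\infty}\eee^{\lambda\Phi(t)}\varphi^{d+1}(t)\dd t,
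\qquad\lambda>0.
$$
Expand the exponential and integrate termwise, all terms being non-negative. Comparing the coefficients of $\lambda^n$ gives \eqref{eq:main}.

\subsection{The symmetric Gaussian polytope}
The section of $R+\lambda Z$ at height $s$ is the union of the sections of $\lambda Z$ at heights at most $s$. These are centered balls whose radius increases up to the height $\lambda/2$, where $t=0$, and decreases afterwards. Hence $R+\lambda Z$ agrees with $\lambda Z$ below that height and is a cylinder of radius $\lambda\varphi(0)$ above it. Thus
\begin{equation}\label{eq:cylinder}
\nu(R+\lambda Z)
=\kappa_d(\lambda\varphi(0))^d\eee^{-\lambda/2}
+\kappa_d\int_{0}^{\infty}\eee^{-\lambda(1-\Phi(t))}(\lambda\varphi(t))^{d+1}\dd t.
\end{equation}
As $Z(-X)=Z$ is convex, the set in \eqref{eq:poisson_symm} is $R+2\lambda Z$. Using \eqref{eq:cylinder} with $2\lambda$ in place of $\lambda$ and multiplying by $\eee^{\lambda}/d!$, we get
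\begin{multline}\label{eq:gf_symm}
\sum_{n=0}^{\infty}\frac{\lambda^n}{n!}\,\E\Vol_d(\cP^{\pm}_{n,d})\\
=\frac{\kappa_d\lambda^{d}}{d!}(2\varphi(0))^d
+\frac{\kappa_d\lambda^{d+1}}{d!}\int_{0}^{\infty}\eee^{\lambda(2\Phi(t)-1)}(2\varphi(t))^{d+1}\dd t.
\end{multline}
The coefficient of $\lambda^d$ gives \eqref{eq:main_boundary}, and the higher coefficients give \eqref{eq:main_symm}. This proves Theorem~\ref{theo:main}.
\qed

\begin{remark}
The first term on the right of \eqref{eq:gf_symm} comes from samples of exactly $d$ points. Multiplied by $\eee^{-\lambda}$, it should be added to the formula for the poissonized symmetric polytope in \cite[Section~2.6]{KZ}. The asymptotics stated there are unaffected.
\end{remark}

\section{Further examples}\label{sec:examples}

\subsection{Example: Arbitrary distributions}
Let $Z_u(Y)$ be the section of $Z(Y)$ at height $u$. Then $\nu(\lambda Z(Y))=\lambda^{d+1}\int_0^1\eee^{-\lambda u}\Vol_d(Z_u(Y))\dd u$. Comparing coefficients in \eqref{eq:poisson} as above, we obtain for $n>d$
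\begin{equation}\label{eq:fixed_n}
\E\Vol_d(\conv[Y_1,\ldots,Y_n])
=(n-d)\binom nd\int_0^1(1-u)^{n-d-1}\Vol_d(Z_u(Y))\dd u.
\end{equation}
This is the identity of \cite{aiger,pafis_tziotziou}, here for every law with a finite $d$-th moment, with or without atoms.

\subsection{Example: Adding the origin}
Carrying an extra summand $R=S_\infty(0)$ through the proof of \eqref{eq:poisson} gives
$$
d!\,\E\Vol_d(\conv[0,Y_1,\ldots,Y_N])=\nu(R+\lambda Z(Y)).
$$
So \eqref{eq:cylinder} also contains the following formula of \cite{KZ}, valid for $n\geq d$ if the second term is omitted when $n=d$:
\begin{multline*}
\E\Vol_d(\conv[0,X_1,\ldots,X_n])\\
=\binom nd\frac{\kappa_d\,\varphi^d(0)}{2^{n-d}}
+\frac{\kappa_d\,n!}{d!\,(n-d-1)!}\int_0^\infty\Phi^{n-d-1}(t)\,\varphi^{d+1}(t)\dd t.
\end{multline*}

\subsection{Example: Unequal variances}
Fix $l_1,\ldots,l_n>0$, where $n>d$. For $\lambda_1,\ldots,\lambda_n>0$ with sum $\lambda$, let $Y=l_\tau X$, where the index $\tau$ is independent of $X$ and equals $i$ with probability $\lambda_i/\lambda$. The Poisson sample then consists of independent Poisson numbers, with means $\lambda_i$, of copies of the vectors $l_iX$. The proof of Lemma~\ref{lem:balls}, with $\xi=\langle Y,\theta\rangle$, shows that the section of $\lambda Z(Y)$ at height $\sum_i\lambda_i(1-\Phi(t/l_i))$ is a ball of radius $\sum_i\lambda_il_i\varphi(t/l_i)$. By \eqref{eq:poisson},
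\begin{multline*}
\eee^{\lambda}\,\E\Vol_d(\conv[Y_1,\ldots,Y_N])\\
=\frac{\kappa_d}{d!}\int_{-\infty}^{\infty}\eee^{\sum_i\lambda_i\Phi(t/l_i)}
\Bigl(\sum_i\lambda_il_i\varphi(t/l_i)\Bigr)^{d}
\Bigl(\sum_i\frac{\lambda_i}{l_i}\varphi(t/l_i)\Bigr)\dd t.
\end{multline*}
Both sides are everywhere convergent power series in $\lambda_1,\ldots,\lambda_n$. The coefficient of $\lambda_1\cdots\lambda_n$ gives
\begin{multline*}
\E\Vol_d(\conv[l_1X_1,\ldots,l_nX_n])\\
=\kappa_d\sum_{\substack{I\subset\{1,\ldots,n\}\\|I|=d+1}}\Bigl(\sum_{i\in I}\frac1{l_i^2}\Bigr)
\int_{-\infty}^{\infty}\prod_{i\in I}l_i\varphi(t/l_i)\prod_{i\notin I}\Phi(t/l_i)\dd t,
\end{multline*}
which is the heteroscedastic formula of \cite[Section~3.1]{KZ}.

\end{document}
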